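\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\begin{document}

\begin{center}
\textbf{\Large Complete asymptotic expansions for uniform approximations by Fourier sums on classes of generalized Poisson integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We expand to all orders the largest uniform deviation of Fourier sums on the classes of convolutions of the unit ball of $L_p$, $1\le p\le\infty$, with generalized Poisson kernels of exponent $0<r\le1$. The remainder estimates are uniform in all parameters and also cover the Weyl--Nagy classes. For $p>1$ the deviation equals an explicit integral up to an exponentially small relative error, and for $r<1$ we compute the principal term of this error.

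\vskip 3mm
\noindent{\bf Math Subject Classifications} 42A10, 41A60, 42A05.
\end{abstract}

\section{Introduction}

We use the spaces $C$ and $L_p$, $1\le p\le\infty$, of $2\pi$--periodic functions, with the maximum norm in $C$ and with $\|f\|_p=(\int_{-\pi}^{\pi}|f|^pdt)^{1/p}$ for $p<\infty$. The conjugate exponent $p/(p-1)$ is denoted by $s$. A summable sequence $\psi(k)>0$ and a number $\beta\in\mathbb R$ generate the class of real functions
$$
f(x)=\mathrm{const}+\frac1\pi\int\limits_{-\pi}^{\pi}\varphi(x-t)\sum_{k=1}^\infty\psi(k)\cos\Big(kt-\frac{\beta\pi}2\Big)dt,\qquad \|\varphi\|_p\le1,\quad\varphi\perp1.
$$
For $\psi(k)=e^{-\alpha k^r}$, $\alpha,r>0$, this is the class $C^{\alpha,r}_{\beta,p}$ of generalized Poisson integrals, and for $\psi(k)=k^{-\rho}$ it is the Weyl--Nagy class $W^\rho_{\beta,p}$ (see \cite{StBook}). Unless stated otherwise, $\psi(k)=e^{-\alpha k^r}$. Our subject is the quantity
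$$
\E_n=\E_n(C^{\alpha,r}_{\beta,p})_C=\sup_{f\in C^{\alpha,r}_{\beta,p}}\|f-S_{n-1}(f)\|_C,
$$
where $S_{n-1}(f)$ is the Fourier sum of order $n-1$. It is convenient to use the variables
\begin{equation}\label{par}
\e=\frac1{\alpha rn^r},\qquad h=\alpha rn^{r-1}=\frac1{n\e},\qquad q=e^{-h}.
\end{equation}

For $r=1$ and $p=\infty$, Nikol'skii \cite{Nik} found the principal term of $\E_n$, and Stechkin \cite{Ste} obtained the uniform estimate
\begin{equation}\label{NS}
\E_n=e^{-\alpha n}\Big(\frac8{\pi^2}\mathbf K(q)+O(1)\frac{q}{n(1-q)}\Big),
\end{equation}
in which $\mathbf K$ is the complete elliptic integral of the first kind. Serdyuk \cite{Ser} extended it to all $p$, again with a relative remainder $O(1/n)$. The case $r>1$, where the first harmonic dominates, was treated by Stepanets \cite{StBook}, Telyakovskii \cite{Tel} and Serdyuk \cite{Ser}. For $p=2$ one has $\pi\E_n^2=\sum_{k\ge n}\psi^2(k)$ (see \cite{Survey}).

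Let $0<r<1$. Stepanets \cite{St84} proved that $\E_n=\psi(n)(\frac4{\pi^2}\ln n^{1-r}+O(1))$ for $p=\infty$. The closest work to ours is that of Serdyuk and Stepanyuk \cite{SS}. Their main theorem states that for $1\le p\le\infty$ and $n\ge n_0(\alpha,r,p)$
\begin{equation}\label{old}
\E_n=\psi(n)h^{-\frac1p}\Big(\frac{\|\cos t\|_s}{\pi^{1+1/s}}J+\Theta\big(\e J+h^{\frac1p}\big)\Big),\qquad|\Theta|\le(14\pi)^2,
\end{equation}
where $J$ is the norm of $(1+t^2)^{-1/2}$ in $L_s[0,\pi/h]$. The threshold $n_0$ is unbounded as $p\to1$ and as $p\to\infty$. The survey \cite{Survey} of 2024 records the same order of the remainder. For $p=1$ and general $\psi$, it is shown in \cite{SS23} that $\pi\E_n$ differs from $\sum_{k\ge n}\psi(k)$ by at most $\frac\pi n\sum_{k\ge1}k\psi(n+k)$. In our case this is a relative error $O(\e)$.

For the classes $W^\rho_{\beta,p}$ with $\rho\to\infty$, asymptotic equalities with no relation between $\rho$ and $n$ are due to Stechkin \cite{Ste} for $p=\infty$ and to Serdyuk and Sokolenko \cite{SSok25} for $p=1$. For general $p$ they were obtained in \cite{SSok19,SSok22} when $\rho\ge\sqrt n+1$.

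Here we replace (\ref{old}) by an expansion to all orders in $\e$, which holds as soon as $\alpha rn^r\ge2$. In particular, for fixed $\alpha$, $0<r<1$ and $p=\infty$ we get
\begin{equation}\label{pinf}
\E_n=\frac4{\pi^2}e^{-\alpha n^r}\Big(\Big(1+\frac h2\Big)\ln\frac8h+\frac{1-r}3\,\e+o(\e+h)\Big).
\end{equation}
We also find where the dependence on $\beta$ begins. For $p=1$ it enters at relative order $n^{-2r}$. For $p>1$, $p\ne2$, it enters only through a term of size $e^{-\alpha(3n)^r}$, up to a power of $n$. The passage between these two cases is described by a theta function.

Three earlier ideas are used. As in \cite{SS}, we regard the tail of the kernel as an oscillation with a slowly varying amplitude. The comparison with a Poisson kernel whose parameter depends on $n$ comes from Stechkin \cite{Ste}. Expanding the modulus of the oscillating factor in a Fourier series goes back to Szeg\H o's work \cite{Sz} on Lebesgue constants.

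\section{Formulation of main results}

In Theorems 1--3 and in Sections 3, 4 and 6, the constants in $O(\cdot)$ are absolute, and those in $O_N(\cdot)$ depend only on $N$. Put $c_s=(2\pi)^{-1/s}\|\cos t\|_s\in[2/\pi,1]$ and
$$
\K_n=\frac{c_s}\pi\,\psi(n)\Big\|\frac1{1-qe^{it}}\Big\|_s,\qquad
\M_n=\frac{c_s}\pi\Big\|\sum_{k=n}^\infty\psi(k)e^{ikt}\Big\|_s .
$$
Thus $\K_n=\psi(n)/(\pi(1-q))$ for $p=1$, while for $p>1$
$$
\K_n=\psi(n)\frac{\|\cos t\|_s}\pi I_s^{1/s},\qquad
I_s=\frac1{2\pi}\int\limits_{-\pi}^\pi\frac{dt}{|1-qe^{it}|^s}={}_2F_1\Big(\frac s2,\frac s2;1;q^2\Big).
$$
Let $\Omega(y)=\int_0^y(1+v)^{r-1}dv$. Define polynomials $P_j$ by the Taylor expansion
$$
\exp\big(x-\Omega(\zeta x)/\zeta\big)=\sum_{j\ge0}P_j(x)\zeta^j .
$$
Then $P_0=1$, $P_1=(1-r)x^2/2$, $\deg P_j\le2j$, and $P_j(0)=0$ for $j\ge1$. For $p>1$ define $a_j=a_j(r,p,h)$ by expanding formally in powers of a real variable $\zeta$:
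\begin{equation}\label{aj}
\Big\|\sum_{j\ge0}\zeta^j\sum_{k\ge0}P_j(hk)q^ke^{ikt}\Big\|_s=\Big\|\frac1{1-qe^{it}}\Big\|_s\Big(1+\sum_{j\ge1}a_j\zeta^j\Big).
\end{equation}
For $p=1$ put $a_j=(1-q)\sum_kP_j(hk)q^k$. Finally, let
$$
\Delta=\e^2\exp\Big(-\frac1{288(\e+s\e^2)}\Big)\qquad(\Delta=\e^2\ \text{ if } s=\infty).
$$

\medskip
{\bf Theorem 1.} {\it Let $0<r\le1$, $\alpha>0$, $\beta\in\mathbb R$, $1\le p\le\infty$ and $\alpha rn^r\ge2$. For every $N\in\mathbb N$
\begin{equation}\label{main}
\E_n=\K_n\Big(1+\sum_{j=1}^{N-1}a_j\e^j+O_N(\e^N)+O(\Delta)\Big),\qquad a_j=O_j(1).
\end{equation}
For $N=1$ one has the explicit inequality
\begin{equation}\label{nine}
|\E_n-\K_n|\le9\e\K_n.
\end{equation}}

The term $\Delta$ never exceeds $\e^2$, and for fixed $p>1$ it is exponentially small in $1/\e$. It comes from the next theorem, which improves the relation $\E_n=\M_n(1+O(\e+h))$, $n\ge n_0$, obtained in \cite{SS} on the way to (\ref{old}).

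\medskip
{\bf Theorem 2.} {\it For $0<r\le1$, $\alpha>0$, $\beta\in\mathbb R$, $1\le p\le\infty$ and all $n\in\mathbb N$
\begin{equation}\label{red}
\E_n=\M_n(1+O(\Delta)).
\end{equation}}

If $r=1$, then $\M_n=\K_n$. So the remainder in (\ref{NS}), and in its analogues for $p>1$, is in fact exponentially small relative to the principal term. Remark 1 below extends (\ref{red}) to $r>1$.

For $p=1$ formula (\ref{main}) gives only two terms. A complete expansion exists in this case too, with coefficients that depend on $\beta$. Since $\E_n$ has period 2 in $\beta$, we may take $0\le\beta\le2$.

\medskip
{\bf Theorem 3.} {\it Let $p=1$, $0<r\le1$, $\alpha>0$, $0\le\beta\le2$ and $\alpha rn^r\ge2$. There are coefficients $\tilde a_j=\tilde a_j(r,\beta,h)=O_j(1)$ such that for every $N\in\mathbb N$
$$
\E_n=\K_n\Big(1+\sum_{j=1}^{N-1}\tilde a_j\e^j+O_N(\e^N)\Big).
$$
Here $\tilde a_1=a_1$ and $\tilde a_2=a_2-\dfrac{\pi^2}8\big(1+(1-\beta)^2\big)\dfrac{h^2q}{(1-q)^2}$.}

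\medskip
The next statement identifies the remainder in (\ref{red}).

\medskip
{\bf Theorem 4.} {\it Fix $0<r<1$, $\alpha>0$ and $\beta\in\mathbb R$, and let $n\to\infty$.

{\rm(a)} If $1<p\le\infty$ is fixed and $\kappa=3^{r-1}$, then
\begin{equation}\label{exact}
\frac{\E_n}{\M_n}=1+e^{-\alpha(3^r-1)n^r}\,\frac{h^{1-s}}{I_s}\bigg(\frac{s-2}{s+2}\,\frac{(1-\kappa)^{2-s/2}}{(1+\kappa)^{1+s/2}}\cos\beta\pi+o(1)\bigg).
\end{equation}

{\rm(b)} If $p=p_n\to1$ in such a way that $s\e^2\to\tau\in(0,\infty)$, then
\begin{equation}\label{theta}
\frac{\E_n}{\M_n}=1+\frac{\e^2}{2\tau}\ln\Big(\vartheta_\tau\Big(\frac{\beta\pi}2\Big)\vartheta_\tau\Big(\frac{\beta\pi}2+\pi\Big)\Big)+o(\e^2),
\end{equation}
where $\vartheta_\tau(x)=\sum_{m\in\mathbb Z}e^{-m^2/(2\tau)}e^{imx}$.}

\medskip
The factor $h^{1-s}/I_s$ has a positive limit for $s>1$ and is equivalent to $\pi/\ln(1/h)$ for $s=1$. Hence (\ref{exact}) gives the exact order of the remainder when $p\ne2$ and $\cos\beta\pi\ne0$. For $p=2$ the remainder is zero, and for $\cos\beta\pi=0$ we obtain only an upper bound.

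For $\beta=0$ the coefficient of $\e^2$ in (\ref{theta}) is equivalent to $-\frac2\tau e^{-1/\tau}$ as $\tau\to0$. Thus, apart from the value of the constant in the exponent, $\Delta$ is optimal for fixed $p>1$, $p\neq2$, and for $s\asymp\e^{-2}$. By Theorem 3 it is also optimal for $p=1$.

We turn to consequences of Theorem 1. For $1<s<\infty$ put $A_s=\frac1\pi\int_0^\infty(1+t^2)^{-s/2}dt$, and for $s=\infty$ read $A_s^{1/s}$ as 1.

\medskip
{\bf Corollary 1.} {\it Fix $0<r<1$, $\alpha$, $\beta$ and $p$, and let $n\to\infty$. For $p=\infty$ formula $(\ref{pinf})$ holds. For $1\le p<\infty$
$$
\E_n=e^{-\alpha n^r}\frac{\|\cos t\|_s}\pi A_s^{\frac1s}h^{-\frac1p}\Big(1+\frac{1-r}{3p-2}\,\e+R_p+o(\e+|R_p|)\Big),
$$
where $R_p=h/2$ for $p\le2$, and $R_p=\dfrac{\Gamma(1-s)}{sA_s\Gamma^2(1-s/2)}\,h^{\frac1{p-1}}$ for $p>2$.}

\medskip
{\bf Proof of Corollary 1.} The substitution $y=2\sin(t/2)$ gives
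$$
I_s=\frac{e^{sh/2}}\pi\int\limits_0^2\Big(4\sinh^2\frac h2+y^2\Big)^{-s/2}\frac{dy}{\sqrt{1-y^2/4}}.
$$
For $s>2$, dropping the square root and extending the integral to infinity changes it by $O(1+\int_0^2y^2(h^2+y^2)^{-s/2}dy)=o(h^{2-s})$. Therefore $I_s=A_sh^{1-s}(1+sh/2+o(h))$. The same is true of $I_2=1/(1-q^2)$. By \cite[15.8.4 and 19.12.1]{DLMF},
$$
I_s=A_sh^{1-s}+\frac{\Gamma(1-s)}{\Gamma^2(1-s/2)}+o(1)\quad(1<s<2),\qquad
I_1=\frac{1+h/2}\pi\ln\frac8h+o(h).
$$

It remains to find $a_1$. With $F_0=(1-qe^{it})^{-1}$ we have $\sum k^2q^ke^{ikt}=F_0(2F_0^2-3F_0+1)$ and $2\Re F_0=1+(1-q^2)|F_0|^2$. So (\ref{aj}) yields
$$
a_1=\frac{(1-r)h^2}{4I_s}\Big(I_s-(3+q^2)I_{s+2}+2(1-q^2)^2I_{s+4}\Big),
$$
whence $a_1I_sh^{s-1}\to(1-r)(2A_{s+4}-A_{s+2})$. Since $A_{s+2}=\frac{s-1}sA_s$ for $s>1$, we get $a_1\to(1-r)\frac{s-1}{s+2}=\frac{1-r}{3p-2}$ when $1<s<\infty$. Since $A_3=1/\pi$, we get $a_1I_1\to\frac{1-r}{3\pi}$ when $s=1$. For $s=\infty$, directly, $a_1\to1-r$. Now apply (\ref{main}) with $N=2$. Corollary 1 is proved.

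\medskip
The proofs of Theorems 1--3 use only the identities $n\e h=1$ and $\psi(n+k)/\psi(n)=\exp(-\Omega(k/n)/\e)$, and we shall carry them out for $0\le r\le1$. The value $r=0$ corresponds to a power sequence $\psi$, which gives the following result.

\medskip
{\bf Corollary 2.} {\it Theorems 1--3 hold for the classes $W^\rho_{\beta,p}$, $\rho\ge2$, and all $n\in\mathbb N$, with $\psi(k)=k^{-\rho}$, $r=0$, $\e=1/\rho$ and $h=\rho/n$. In particular, for $1<p\le\infty$
$$
\E_n(W^\rho_{\beta,p})_C=\frac{\|\cos t\|_s}{\pi n^\rho}\,{}_2F_1^{1/s}\Big(\frac s2,\frac s2;1;e^{-2\rho/n}\Big)\Big(1+\frac\Theta\rho\Big),\qquad|\Theta|\le9.
$$}

So the principal term found in \cite{SSok22} is correct as $\rho\to\infty$ without the restriction $\rho\ge\sqrt n+1$.

\section{Proof of Theorems 1 and 2}

Put $\gamma=\beta\pi/2$. For a continuous complex $2\pi$--periodic function $f$ let
$$
D_s(f)=\inf_{\lambda\in\mathbb R}\big\|\Re\big(e^{i(nt-\gamma)}f(t)\big)-\lambda\big\|_s .
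$$
Clearly $|D_s(f)-D_s(g)|\le\|f-g\|_s$. Functions of $z$ will also be regarded as functions of $t$ through $z=e^{it}$. Set
$$
u(x)=e^{-\Omega(\e x)/\e},\qquad F(z)=\sum_{k\ge0}u(hk)z^k,\qquad F_0(z)=\frac1{1-qz}.
$$
Then $u(hk)=\psi(n+k)/\psi(n)$. Duality for approximation by constants \cite[Section 1.4]{Korn} gives the first of the equalities
\begin{equation}\label{dual}
\E_n=\frac{\psi(n)}\pi D_s(F),\qquad\M_n=\frac{\psi(n)}\pi c_s\|F\|_s,\qquad\K_n=\frac{\psi(n)}\pi c_s\|F_0\|_s .
\end{equation}

The next lemma sharpens Lemma 1 of \cite{SS}, where the error is $O(M/n)$, for analytic amplitudes. Its proof is in Section 6.

\medskip
{\bf Lemma 1.} {\it Let $\Lambda$ be $2\pi$--periodic and analytic in the strip $|\Im t|\le1/M$, with $|\Lambda'|\le M$ there. If $\eta=M/n\le1/2$, then for $1\le s\le\infty$
$$
D_s(e^\Lambda)=c_s\|e^\Lambda\|_s\Big(1+O\Big(\eta^2\exp\Big(-\frac1{32(\eta+s\eta^2)}\Big)\Big)\Big).
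$$}

For $r<1$ the function $F$ has no analytic continuation to a larger disc. We therefore factor out $F_0$ and truncate the quotient. Write
$$
G=\frac F{F_0}=1+\sum_{k\ge1}b_kz^k,\qquad g_j(z)=(1-qz)\sum_{k\ge0}P_j(hk)q^kz^k .
$$

{\bf Lemma 2.} {\it Let $\e\le1/2$.

{\rm(a)} $b_k\ge0$ and $\sum b_k\le2\e$. If $\e\le1/5$, then $\sum(1+hk)^2b_k=O(\e)$.

{\rm(b)} For $L\in\mathbb N$ and $0\le\theta<\Omega(1)$
$$
\sum_{k>Ln}b_k\le2(1+L)e^{-\Omega(L)/\e},\qquad\sum_{k\le n}b_ke^{\theta hk}\le\frac\e{(\Omega(1)-\theta)^2}.
$$

{\rm(c)} On the unit circle, $g_j=O_j(1)$ and $G=1+\sum_{j=1}^{N-1}g_j\e^j+O_N(\e^N)$.}

\medskip
{\bf Proof of Lemma 2.} For $v\in C^1[0,\infty)$ with $\sum|v(hk)|<\infty$ we have
\begin{equation}\label{id}
(1-qz)\sum_{k\ge0}v(hk)z^k=v(0)+\sum_{k\ge1}z^k\int\limits_{h(k-1)}^{hk}e^{x-hk}\big(v(x)+v'(x)\big)dx.
\end{equation}
In particular,
\begin{equation}\label{bk}
b_k=\int\limits_{h(k-1)}^{hk}e^{x-hk}w(x)\,dx,\qquad w(x)=u(x)+u'(x)=u(x)\big(1-\Omega'(\e x)\big).
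\end{equation}
Since $(1+y)^{-1}\le\Omega'(y)\le1$, we have $0\le w\le u\min\{1,\e x\}$ and, for $L\ge0$,
$$
u(x)\le e^{-\Omega(L)/\e}\Big(\frac{1+\e x}{1+L}\Big)^{-1/\e}\quad(\e x\ge L),\qquad
\int\limits_{L/\e}^\infty u\,dx\le\frac{1+L}{1-\e}\,e^{-\Omega(L)/\e}.
$$
As $hn=1/\e$, this gives the first bound in (b). With $L=0$ it gives $\sum b_k\le\int_0^\infty w=\int_0^\infty u-1\le2\e$. The rest of (a) follows from $e^{x-hk}(1+hk)^2=O((1+x)^2)$ for $x\le hk$, together with $w\le\e x(1+x/5)^{-5}$.

For the second bound in (b), use $e^{x-hk+\theta hk}\le e^{\theta x}$ for $x\le hk$. By concavity of $\Omega$, we also have $w\le\e xe^{-\Omega(1)x}$ on $[0,1/\e]$, and it remains to integrate.

The bound for $g_j$ follows from (\ref{id}) with $v=e^{-x}P_j$. In the expansion of $G$ we may therefore assume $\e\le1/(2N+2)$. Write $e^xu=e^{U}$, where $U=\int_0^x(1-(1+\e y)^{r-1})dy$. The function $U$ is nondecreasing in $\e$, and $\partial_\e^jU=O_j(x^{j+1})$, $\partial_\e^j\partial_xU=O_j(x^j)$. Apply Taylor's formula in $\e$ to $\partial_xe^U$. For $v=u-e^{-x}\sum_{j<N}P_j\e^j$ it gives
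$$
|v+v'|=e^{-x}\Big|\partial_x\Big(e^U-\sum_{j<N}P_j\e^j\Big)\Big|=O_N\big(\e^N(1+x)^{2N}u(x)\big).
$$
Here $v(0)=0$ and $u(x)\le(1+\frac x{2N+2})^{-2N-2}$, so (\ref{id}) yields (c). Lemma 2 is proved.

\medskip
{\bf Proof of Theorem 2.} We always have $\E_n\le\frac\pi2\M_n$, so we may assume that $\e$ is less than a small absolute constant. Put
\begin{equation}\label{star}
G_*=1+\sum_{k\le n}b_kz^k,\qquad F_*=G_*F_0,\qquad\Lambda(t)=\ln G_*(e^{it})-\ln(1-qe^{it}).
\end{equation}
Since $\Omega(1)\ge\ln2>0.6$, Lemma 2(b) gives $G_*=1+O(\e)$ for $|z|\le e^{0.6h}$. By Cauchy's inequality, for $|\Im t|\le h/3$
$$
|\Lambda'(t)|\le O(\e/h)+(e^{2h/3}-1)^{-1}\le3/h .
$$
Lemma 1 with $M=3/h$ and $\eta=3\e$ yields $D_s(F_*)=c_s\|F_*\|_s(1+O(\Delta))$. By Lemma 2(b) again, $F/F_*=1+O(2^{-1/\e})=1+O(\Delta)$ on the unit circle. In view of (\ref{dual}), Theorem 2 is proved.

\medskip
{\bf Remark 1.} Formula (\ref{red}) also holds for $r>1$ once $\alpha n^r=1/(r\e)$ exceeds an absolute constant. In this case $w\le0$, and (\ref{bk}) gives
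$$
\sum_{k\ge1}|b_k|e^{0.6hk}\le1-0.4\int_0^\infty e^{0.6x}u(x)\,dx .
$$
The right side tends to zero with $r\e$, because $x\le\Omega(\e x)/\e\le(e^{r\e x}-1)/(r\e)$. So the argument above applies to $G$ itself.

\medskip
{\bf Proof of Theorem 1.} We begin with (\ref{nine}). Let $f$ be smooth and periodic, and let $\phi_\gamma=\Re(e^{i(nt-\gamma)}f)$. The mean of $\|\phi_\gamma\|_s^s$ over $\gamma$ is $c_s^s\|f\|_s^s$. Hence $\|\phi_{\gamma'}\|_s=c_s\|f\|_s$ for some $\gamma'$ with $|\gamma-\gamma'|\le\pi/2$; for $s=\infty$ this is evident. Shifting $t$ by $(\gamma-\gamma')/n$, we get $\big|\|\phi_\gamma\|_s-c_s\|f\|_s\big|\le\frac\pi{2n}\|f'\|_s$. Moreover,
$$
\|\phi_\gamma\|_s\ge D_s(f)\ge\tfrac12\|\phi_\gamma-\phi_\gamma(\cdot+\pi/n)\|_s\ge\|\phi_\gamma\|_s-\frac\pi{2n}\|f'\|_s .
$$
For $f=F_0$ we have $|f'|\le|f|/h$, and $|F-F_0|\le2\e|F_0|$ by Lemma 2(a). Thus $\big|D_s(F)-c_s\|F_0\|_s\big|\le(\pi+2)\e\|F_0\|_s$. Since $(\pi+2)/c_s<9$, this proves (\ref{nine}).

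By Theorem 2 and the inequality $\M_n\le2\K_n$, it remains to show that $a_j=O_j(1)$ and that, for $\e$ small in terms of $N$,
\begin{equation}\label{norm}
\|F\|_s/\|F_0\|_s=1+\sum_{j=1}^{N-1}a_j\e^j+O_N(\e^N).
\end{equation}
For $s=\infty$ the left side is $G(1)$, and Lemma 2(c) applies. Let $s<\infty$; the difficulty is to keep the constants independent of $s$ and $h$.

Put $\xi=(1-q)F_0$ and $\omega=1-|\xi|^2$. Let $\nu$ be the probability measure on $[-\pi,\pi]$ with density proportional to $|\xi|^s$. Direct computation gives
\begin{equation}\label{xi}
|\xi|^{-2}=1+\frac{\sin^2(t/2)}{\sinh^2(h/2)},\qquad|1-\xi|^2=q\omega,\qquad\Re(1-\xi)=\frac{1+q}2\,\omega,
\end{equation}
and $0\le\omega\le\min\{1,4q\}$. We claim that
\begin{equation}\label{mom}
\int e^{s\omega/4}d\nu=O(1).
\end{equation}
This is clear for $s\le4$. For $s>4$ put $H=s/\sinh^2(h/2)$. Then
$$
e^{s\omega/4}|\xi|^s\le|\xi|^{s/2}\le\big(1+Ht^2/(4\pi^2)\big)^{-1},\qquad|\xi|^s\ge e^{-Ht^2/8}.
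$$
Both bounds have integrals of order $\min\{1,H^{-1/2}\}$, which proves (\ref{mom}).

Write $\ln(1+\sum_{j\ge1}g_j\zeta^j)=\sum_{j\ge1}Q_j\zeta^j$ formally. Then $Q_j=O_j(1)$ on the unit circle. Let
$$
V_\zeta(t)=\sum_{j=1}^{N-1}\zeta^j\big(\Re Q_j(e^{it})-Q_j(1)\big),\qquad Z(\zeta)=\frac1s\ln\int e^{sV_\zeta}d\nu .
$$
By Lemma 2(c),
\begin{equation}\label{log}
\ln\frac{\|F\|_s}{\|F_0\|_s}=\sum_{j=1}^{N-1}Q_j(1)\e^j+Z(\e)+O_N(\e^N).
\end{equation}
The function $(1-qz)\sum_kk^m(qz)^k$ is a fixed real polynomial of degree $m$ in $F_0$, and $h/(1-q)\le1+h$. Consequently $g_j$ and $Q_j$ are real polynomials in $\xi$ of degree at most $2j$, with coefficients $O_j(K^j)$, where $K=(1+h)^2$. Taylor's formula at $\xi=1$ and (\ref{xi}) now give, for complex $\zeta$,
\begin{equation}\label{V}
|V_\zeta(t)|=O_N\Big(\omega(t)\sum_{j=1}^{N-1}|K\zeta|^j\Big).
\end{equation}

If $|V_\zeta|\le\delta\omega$ with $\delta\le1/8$, then by (\ref{mom})
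$$
\Big|\int e^{sV_\zeta}d\nu-1\Big|\le\delta\int s\omega e^{s\omega/8}d\nu=O(\delta\min\{1,sq\}).
$$
Hence $Z$ is analytic, with $|Z|\le q$, in a disc $|\zeta|\le\zeta_0=\delta_N/K$, where $\delta_N>0$ depends only on $N$. Note that $qK^m=O_m(1)$. So the Taylor coefficients of $Z$ of order $j<N$, which are at most $q\zeta_0^{-j}$ in modulus, are $O_N(1)$.

If $\e\le\zeta_0/2$, then $Z(\e)$ differs from its Taylor polynomial of degree $N-1$ by at most $2q(\e/\zeta_0)^N=O_N(\e^N)$. If $\e>\zeta_0/2$, then this polynomial is $O_N(q(K\e)^N)=O_N(\e^N)$, and so is $Z(\e)$, by (\ref{V}). Exponentiating (\ref{log}), we obtain (\ref{norm}) with bounded coefficients. By construction they are the coefficients in (\ref{aj}). Theorem 1 is proved.

\section{Proof of Theorem 3}

We may assume that $\e$ is small in terms of $N$. Let $\phi_\gamma=\Re(e^{i(nt-\gamma)}F)$ and $m(\gamma)=\max_t\phi_\gamma(t)$, $0\le\gamma\le\pi$. Since $-\phi_\gamma(t)=\phi_{\pi-\gamma}(-t)$,
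\begin{equation}\label{osc}
D_\infty(F)=\tfrac12\big(m(\gamma)+m(\pi-\gamma)\big).
\end{equation}

We first locate the maximum. By Lemma 2(a), the odd function
\begin{equation}\label{phase}
\varphi(t)=nt+\arg F(e^{it})\quad\text{satisfies}\quad\varphi'=n(1+O(\e)),\quad\varphi(\pi)=\pi n .
\end{equation}
The function $u$ is completely monotone, because $\Omega'$ is. By Bernstein's theorem, $u(hk)=\int_{[0,1)}y^kd\mu(y)$ with a positive measure $\mu$. Comparing Fourier coefficients, we find
$$
|F(e^{it})|^2=\int\frac{1-y^2}{|1-ye^{it}|^2}\,F(y)\,d\mu(y).
$$
So $|F|$ is even and does not increase on $[0,\pi]$. Let $\varphi(t_0)=\gamma$. From $\phi_\gamma=|F|\cos(\varphi-\gamma)$ we see that $\phi_\gamma(t)\le\phi_\gamma(t_0)$ for $t_0\le|t|\le\pi$, and that $\phi_\gamma(-t)\le\phi_\gamma(t)$ for $0\le t\le t_0$. The maximum is therefore attained on $[0,t_0]$. By (\ref{phase}) and Lemma 2(c),
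$$
(1-q)m(\gamma)=\max_{|x-\gamma|\le4}f(x,\e)+O_N(\e^N),
$$
where $x=nt$ and
$$
f(x,\zeta)=(1-q)\sum_{j<N}\zeta^j\sum_{k\ge0}P_j(hk)q^k\cos(x-\gamma+\zeta xhk).
$$

For complex $|x-\gamma|\le5$, $|\zeta|\le1/20$ the cosine is $O(e^{hk/2})$, so $f$ is analytic and $O_N(1)$ there. Also $f(x,0)=\cos(x-\gamma)$. By Rouch\'e's theorem, for $\zeta$ in a disc whose radius depends only on $N$, the function $\partial_xf$ has exactly one zero $x(\zeta)$ in $|x-\gamma|<1$. This zero is analytic in $\zeta$, and for small real $\zeta$ it is the maximum point. The Taylor expansion of the bounded analytic function $f(x(\zeta),\zeta)$, inserted in (\ref{osc}), gives the required formula. Its coefficients do not depend on $N$, since increasing $N$ changes $f$ only by terms of order $\zeta^N$.

To find the first two, let $N=3$. For real $x$ and $\zeta$,
$$
f(x,\zeta)=(1+a_1\zeta+a_2\zeta^2)\big(1-\tfrac12\mu_2\zeta^2x^2\big)\cos(x-\gamma+\mu_1\zeta x)+O(\zeta^3).
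$$
Here $\mu_1=\mu_1(\zeta)$ is real and bounded, and $\mu_2=h^2q/(1-q)^2$ is the variance of $hk$ with respect to the weights $(1-q)q^k$. The maximum is thus $1+a_1\zeta+(a_2-\mu_2\gamma^2/2)\zeta^2+O(\zeta^3)$. Averaging over $\gamma$ and $\pi-\gamma$ gives $\tilde a_1$ and $\tilde a_2$. Theorem 3 is proved.

\section{Proof of Theorem 4}

In this section constants may depend on the fixed parameters, $n$ is large, and integrals in $t$ are taken over $[-\pi,\pi]$.

\medskip
{\bf Proof of (a).} The symbol $O^*(y)$ stands for $O(n^Cy)$ with some constant $C$. Since $\Omega$ is strictly concave, we can fix $\theta$ with
$$
\kappa=\Omega'(2)<\theta_0:=\Omega(2)/2<\theta<\min\{\Omega(1),\Omega(3)/2\}.
$$
Put $\delta=e^{-\theta/\e}$ and $u_*=e^{-\Omega(2)/\e}=\psi(3n)/\psi(n)$. Any term $O^*(\delta^2)$ is smaller than $u_*$ by more than every power of $n$, and so is negligible.

We keep the notation (\ref{star}) and put $T=\sum_{n<k\le3n}b_kz^k$. By Lemma 2(b), $\sum_{k>n}b_k=O(\delta)$ and $\sum_{k>3n}b_k=O(\delta^2)$. We may therefore replace $F$ by $\widetilde F=F_*(1+T/G_*)$.

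Write $\Lambda=X+iY$ on the real axis and continue $X,Y$ analytically, so that
$$
e^{2X}=F_*(e^{it})F_*(e^{-it}),\qquad e^{2iY}=F_*(e^{it})/F_*(e^{-it}).
$$
For $|\Im t|\le\theta h$ and $|\Re t|\le\pi$ we have $G_*(e^{\pm it})=1+O(\e)$ and $|F_*(e^{\pm it})|\asymp(h+|\Re t|)^{-1}$. Let $W$ be one of the functions
$$
e^{aX+imY}\quad(0\le a\le s),\qquad W_m=e^{sX+imY}/G_*(e^{-it}),\qquad m\in\mathbb Z.
$$
Moving the contour to $\Im t=\pm\theta h$, we get for its Fourier coefficients
\begin{equation}\label{W}
|\widehat W(l)|\le C^{|m|+1}I_se^{-\theta h|l|}=C^{|m|+1}I_s\delta^{|l|/n}.
\end{equation}

Put $\Phi=nt+Y-\gamma$ and $\sigma(y)=|y|^{s-1}\sign y$. Then $\Re(e^{i(nt-\gamma)}\widetilde F)=\phi+\chi$, where
$$
\phi=e^X\cos\Phi,\qquad\chi=e^X\Re\big(e^{-i\Phi}T(e^{-it})/G_*(e^{-it})\big).
$$
The Fourier series of $|\cos x|^s$ contains only even frequencies, and that of $\sigma(\cos x)=\sum d_je^{ijx}$ only odd ones. Both converge boundedly. Hence (\ref{W}) gives
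\begin{equation}\label{three}
\|\phi\|_s^s=c_s^s\|F_*\|_s^s+O^*(\delta^2),\qquad\int\sigma(\phi)\,dt=O^*(\delta).
\end{equation}
Linearizing $|1+T/G_*|^s$ and using (\ref{W}) once more, we also have
\begin{equation}\label{four}
\|\widetilde F\|_s^s-\|F_*\|_s^s=2\pi s\Re\sum_{n<k\le3n}b_k\widehat W_0(k)+O^*(\delta^2)=O^*(\delta^2).
\end{equation}

{\it Step 1: linearization.} We show that
\begin{equation}\label{lin}
D_s(\widetilde F)^s=\|\phi\|_s^s+s\int\sigma(\phi)\chi\,dt+O^*(\delta^2).
\end{equation}
The function $B(y,v)=|y+v|^s-|y|^s-s\sigma(y)v$ is nonnegative, convex in $v$, and zero at $v=0$. We must prove that $\inf_\lambda R(\lambda)=O^*(\delta^2)$, where
$$
R(\lambda)=\int B(\phi,\chi-\lambda)\,dt-s\lambda\int\sigma(\phi)\,dt .
$$
We have $|\chi|\le ve^X$ with a constant $v=O(\delta)$, so
$$
B(\phi,\chi)\le e^{sX}\big(|\cos\Phi+v|^s+|\cos\Phi-v|^s-2|\cos\Phi|^s\big).
$$
Now $e^{sX}=O^*(1)$ and $\Phi'\ge n/2$. The function $v\mapsto\int_0^{2\pi}|\cos x+v|^sdx=2\int_{-1}^1|y+v|^s(1-y^2)^{-1/2}dy$ is smooth for $|v|<1$. Therefore $R(0)=O^*(\delta^2)$.

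For the lower bound, the range $|\lambda|\le2\|\chi\|_\infty$ is covered by (\ref{three}) and $B\ge0$. Outside this range, $B(\phi,\chi-\lambda)\ge B(\phi,-\lambda/2)$. For $|v|\le1$
$$
\int_{-1}^1B(y,v)\,dy=\frac{(1+v)^{s+1}+(1-v)^{s+1}-2}{s+1}\ge v^2,
$$
and by convexity this integral is at least $|v|$ for $|v|\ge1$. The function $\phi$ takes every value in $[-1,1]$, since $e^X\asymp1/h$ for $|t|\le2\pi/n$. Also $\|\phi'\|_\infty=O^*(1)$. The substitution $y=\phi(t)$ thus gives
$$
R(\lambda)\ge n^{-C}\min\{\lambda^2,|\lambda|\}-n^C\delta|\lambda|\ge-n^{3C}\delta^2,
$$
and (\ref{lin}) follows.

{\it Step 2: selection of one harmonic.} We have
$$
\frac1{2\pi}\int\sigma(\phi)\chi\,dt=\Re\sum_{m\ \mathrm{even}}d_{m+1}e^{-im\gamma}\sum_{n<k\le3n}b_k\widehat W_m(k-mn).
$$
If $m\ne2$, then $|k-mn|\ge(|m-2|-1)n\ge n$. By (\ref{W}), all these terms together are $O^*(\delta^2)$. From $\cos3x=(4\cos^2x-3)\cos x$ we find $d_3=c_s^s(4\frac{s+1}{s+2}-3)=c_s^s\frac{s-2}{s+2}$. Combining this with (\ref{three})--(\ref{lin}), we obtain
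\begin{equation}\label{fin}
c_s^{-s}D_s(F)^s=\|F\|_s^s+2\pi s\,\frac{s-2}{s+2}\Re(e^{-2i\gamma}\Sigma)+O^*(\delta^2),
\end{equation}
where $\Sigma=\sum_{-n<l\le n}b_{2n+l}\widehat W_2(l)$.

{\it Step 3: evaluation of $\Sigma$.} By (\ref{bk}) and Taylor's formula for $\Omega$ at the point 2,
$$
b_{2n+l}=hu_*(1-\kappa)e^{-\kappa hl}\big(1+O(\sqrt\e+h)\big),\qquad h|l|\le\e^{-1/4}.
$$
For all $-n<l\le n$ we have $b_{2n+l}=O(hu_*e^{\theta_0h|l|})$, because $\Omega$ increases and $\Omega(y)\ge\theta_0y$ on $[0,2]$. Since $\kappa<\theta_0<\theta$, the bound (\ref{W}) gives
$$
\frac\Sigma{hu_*}=(1-\kappa)\sum_{l\in\mathbb Z}\widehat W_2(l)e^{-\kappa hl}+O\big((\sqrt\e+h)I_s/h\big).
$$
The error is $o(h^{-s})$, as $I_s=O(h^{1-s}\ln n)$. The sum equals
$$
W_2(i\kappa h)=\frac{F_*(e^{-\kappa h})^{s/2+1}F_*(e^{\kappa h})^{s/2-1}}{G_*(e^{\kappa h})}\sim h^{-s}(1+\kappa)^{-s/2-1}(1-\kappa)^{1-s/2}.
$$
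Divide (\ref{fin}) by $\|F\|_s^s\sim2\pi I_s$ and take the $s$th root. This gives (\ref{exact}).

\medskip
{\bf Proof of (b).} Take $x=\varphi(t)\in[-\pi n,\pi n]$ from (\ref{phase}) as a new variable. Then $dx=n(1+O(\e))dt$ and $t/h=\e x(1+O(\e))$. Put $A(x)=|F(e^{it})|/F(1)$.

The function $\ln|G(e^{it})/G(1)|$ is even, and by Lemma 2(a) it is $O(\e\min\{1,t^2/h^2\})$. By (\ref{xi}), $\ln A=(1+O(\e))\ln|\xi|$. It follows that $A\to1$ and $A^s\to e^{-\tau x^2/2}$ locally uniformly, and that $A^s\le(1+cx^2)^{-1}$ with a constant $c>0$.

Fix $y\in\mathbb R$ and consider
$$
E_n(y)=\frac{\|\phi_\gamma-yF(1)/s\|_s^s}{c_s^s\|F\|_s^s}=(1+O(\e))\frac{\int|A\cos(x-\gamma)-y/s|^sdx}{c_s^s\int A^sdx}.
$$
The set where $A|\cos(x-\gamma)|<1/2$ contributes $O(n(3/4)^s)=o(c_s^s)$ to the last numerator. Elsewhere the integrand is at most $e^{2|y|}A^s|\cos(x-\gamma)|^s$. The measures $c_s^{-s}|\cos(x-\gamma)|^sdx$ give mass $\pi$ to each interval of length $\pi$, and they concentrate at the points $\gamma+\pi j$. Dominated convergence and Poisson summation yield
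$$
E_n(y)\to\sqrt{\frac{\pi\tau}2}\sum_{j\in\mathbb Z}e^{-\tau(\gamma+\pi j)^2/2-(-1)^jy}=\frac{\vartheta_\tau(\gamma)e^{-y}+\vartheta_\tau(\gamma+\pi)e^y}2 .
$$
The functions $E_n$ are convex, and their limit tends to infinity with $|y|$. So the minima converge:
$$
(\E_n/\M_n)^s=\min_yE_n(y)\to\sqrt{\vartheta_\tau(\gamma)\vartheta_\tau(\gamma+\pi)}.
$$
This is (\ref{theta}). Theorem 4 is proved.

\section{Proof of Lemma 1}

It suffices to treat $s<\infty$, because all quantities in the lemma converge as $s\to\infty$ to their values at $s=\infty$. Write $\Lambda=X+iY$ on the real axis. The functions $X,Y$ extend analytically to the strip, and $|X'|,|Y'|\le M$ there. Put
$$
\varphi=nt+Y,\qquad\phi=e^X\cos(\varphi-\gamma),\qquad\mu=\eta+s\eta^2 .
$$
For $0\le\sigma\le s$ let $w_\sigma(x)=\cos^\sigma x$ where $\cos x>0$, and $w_\sigma(x)=0$ elsewhere. Consider the positive $2\pi$--periodic function
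$$
J_\sigma(\gamma)=\int\limits_{-\pi}^\pi e^{\sigma X}w_\sigma(\varphi-\gamma)\,dt
$$
and its mean value $\overline J_\sigma$. We shall prove that, with an absolute constant $C$,
\begin{equation}\label{claim}
|\ln(J_\sigma(\gamma)/\overline J_\sigma)|\le s\delta,\qquad\delta=C\eta^2e^{-1/(32\mu)}.
\end{equation}

Let first $\mu>1/32$. Since $\varphi'\ge n/2$, the substitution $x=\varphi(t)$ gives
$$
J_\sigma(\gamma)=\int\limits_0^{2\pi n}e^{\ell(x+\gamma)}w_\sigma(x)\,dx,\qquad\ell(\varphi(t))=f(t):=\sigma X(t)-\ln\varphi'(t).
$$
On the real axis, Cauchy's inequalities give $|X''|,|Y''|\le M^2$ and $|Y'''|\le2M^3$. Hence $|f'|\le2sM$, $|f''|\le4sM^2$, and
$$
|\ell''|=\big|f''/\varphi'^2-f'\varphi''/\varphi'^3\big|\le24s\eta^2 .
$$
By the Cauchy--Schwarz inequality, $(\ln J_\sigma)''\ge\min\ell''\ge-24s\eta^2$. Every point lies within $\pi$ of a maximum point of $\ln J_\sigma$. So the oscillation of $\ln J_\sigma$ is at most $12\pi^2s\eta^2$, and (\ref{claim}) follows.

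Now let $\mu\le1/32$, and put $v=1/(2+4s\eta)$. For $|\Im t|\le1/(2M)$ we have $|X''|\le2M^2$. Since $X'$ is real on the real axis, for real $t$
$$
\Re X(t+iv/M)\le X(t)+v^2,\qquad\Im\varphi(t+iv/M)\ge v/(2\eta).
$$
Moreover, $\sigma v^2\le v/(4\eta)$ and $v/(4\eta)\ge1/(16\mu)$. Moving the contour up by $v/M$, we get for $m\ge1$
$$
\Big|\int e^{\sigma X+im\varphi}dt\Big|\le e^{-m/(16\mu)}\int e^{\sigma X}dt .
$$
As $w_\sigma\ge0$, we have $|\widehat w_\sigma(m)|\le\widehat w_\sigma(0)$. The Fourier series of $J_\sigma$ therefore gives
$$
|J_\sigma/\overline J_\sigma-1|\le2\sum_{m\ge1}e^{-m/(16\mu)}\le3e^{-1/(16\mu)}<\tfrac12 .
$$
Since $e^{-1/(32\mu)}=O(\mu^2)$ and $\mu^2\le4s\eta^2$, we again obtain (\ref{claim}).

We have $\|\phi\|_s^s=J_s(\gamma)+J_s(\gamma+\pi)$ and $2\overline J_s=c_s^s\|e^\Lambda\|_s^s$. So (\ref{claim}) implies
\begin{equation}\label{up}
e^{-\delta}c_s\|e^\Lambda\|_s\le\|\phi\|_s\le e^\delta c_s\|e^\Lambda\|_s .
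\end{equation}

It remains to account for the constant $\lambda$. The integrals of $|\phi|^{s-1}$ over the sets $\{\phi>0\}$ and $\{\phi<0\}$ are $J_+=J_{s-1}(\gamma)$ and $J_-=J_{s-1}(\gamma+\pi)$. Put $g=\min\{J_+,J_-\}/J_\pm$ on $\{\pm\phi>0\}$. Then $g|\phi|^{s-1}\sign\phi\perp1$, and $e^{-2s\delta}\le g\le1$ by (\ref{claim}). For every $\lambda$, H\"older's inequality gives
$$
\int g|\phi|^sdt=\int g|\phi|^{s-1}(\sign\phi)(\phi-\lambda)\,dt\le\Big(\int g|\phi|^sdt\Big)^{1-1/s}\|\phi-\lambda\|_s .
$$
Hence $e^{-2\delta}\|\phi\|_s\le D_s(e^\Lambda)\le\|\phi\|_s$. Together with (\ref{up}), this proves Lemma 1.

\begin{thebibliography}{99}

\bibitem{StBook}
{\sc Stepanets, A.I.:} Classification and Approximation of Periodic Functions. Kluwer, Dordrecht (1995).

\bibitem{Nik}
{\sc Nikol'skii, S.M.:} Approximation of functions in the mean by trigonometrical polynomials. Izv. Akad. Nauk SSSR, Ser. Mat. \textbf{10}, 207--256 (1946).

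\bibitem{Ste}
{\sc Stechkin, S.B.:} An estimate of the remainder term of Fourier series for differentiable functions. Tr. Mat. Inst. Steklova \textbf{145}, 126--151 (1980).

\bibitem{Ser}
{\sc Serdyuk, A.S.:} Approximation of classes of analytic functions by Fourier sums in uniform metric. Ukr. Math. J. \textbf{57}(8), 1275--1296 (2005).

\bibitem{Tel}
{\sc Telyakovskii, S.A.:} Approximation of functions of high smoothness by Fourier sums. Ukr. Math. J. \textbf{41}(4), 444--451 (1989).

\bibitem{Survey}
{\sc Serdyuk, A.S., Stepanyuk, T.A.:} Approximation by Fourier sums on the classes of generalized Poisson integrals. arXiv:2409.10629 (2024).

\bibitem{St84}
{\sc Stepanets, A.I.:} Deviation of Fourier sums on classes of infinitely differentiable functions. Ukr. Math. J. \textbf{36}(6), 567--573 (1984).

\bibitem{SS}
{\sc Serdyuk, A.S., Stepanyuk, T.A.:} Uniform approximations by Fourier sums on classes of generalized Poisson integrals. arXiv:1603.01891 (2016); journal version: Analysis Math. \textbf{45}(1), 201--236 (2019).

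\bibitem{SS23}
{\sc Serdyuk, A.S., Stepanyuk, T.A.:} Uniform approximations by Fourier sums on the sets of convolutions of periodic functions of high smoothness. Ukr. Mat. Zh. \textbf{75}(4), 542--567 (2023); arXiv:2301.02017.

\bibitem{SSok25}
{\sc Serdyuk, A.S., Sokolenko, I.V.:} Estimates of deviations of Fourier sums on Weyl--Nagy classes $W^r_{\beta,1}$. arXiv:2509.15769 (2025).

\bibitem{SSok19}
{\sc Serdyuk, A.S., Sokolenko, I.V.:} Approximation by Fourier sums in classes of differentiable functions with high exponents of smoothness. Methods Funct. Anal. Topology \textbf{25}(4), 381--387 (2019).

\bibitem{SSok22}
{\sc Serdyuk, A.S., Sokolenko, I.V.:} Approximation by Fourier sums in the classes of Weyl--Nagy differentiable functions with high exponent of smoothness. Ukr. Math. J. \textbf{74}(5), 783--800 (2022).

\bibitem{Sz}
{\sc Szeg\H o, G.:} \"Uber die Lebesgueschen Konstanten bei den Fourierschen Reihen. Math. Z. \textbf{9}, 163--166 (1921).

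\bibitem{DLMF}
NIST Digital Library of Mathematical Functions, https://dlmf.nist.gov.

\bibitem{Korn}
{\sc Korneichuk, N.P.:} Exact Constants in Approximation Theory. Cambridge Univ. Press, Cambridge (1990).

\end{thebibliography}
\end{document}
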